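\documentclass{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem*{qst*}{Question}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
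\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Automorphisable greatest ambits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We characterise the topological groups $G$ whose greatest ambit embeds equivariantly in a topological group on which $G$ acts continuously by automorphisms.
  For a locally convex space this happens exactly when it is a Schwartz space, and for the unitary group of Hilbert space every equivariant map from the greatest ambit to such a group is constant.
  This answers a question of Pestov in the negative.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a topological group $G$ act continuously on a compact space $X$, that is, let $X$ be a \emph{$G$-flow}.
When is this action the restriction of an action by group automorphisms?
To be precise, a \emph{$G$-group} is a topological group with a jointly continuous action of $G$ by automorphisms, and $X$ is \emph{automorphisable} if it embeds equivariantly in a $G$-group.
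If the $G$-group can be taken to be a locally convex space with a linear action, then $X$ is \emph{linearisable}.

For locally compact $G$ there is no obstruction: every flow is linearisable, by a construction which goes back to Baayen and de Groot \cite{BG} (see also de Vries \cite{dV}).
For arbitrary $G$, Megrelishvili and Shlossberg \cite{MS} showed that zero-dimensional flows are automorphisable.
On the other hand, some very familiar flows are not.

\begin{thm*}[Megrelishvili \cite{Meg96}]
  A cube or a sphere of positive dimension, acted upon by its full homeomorphism group, is not automorphisable.
\end{thm*}

As Pestov \cite{Pes97} showed, this phenomenon is also what lies behind Uspenskij's theorem \cite{Usp} that an epimorphism of Hausdorff groups need not have dense range.
It is sensitive to the topology of the acting group, and Pestov and Uspenskij \cite{PU} found that diffeomorphism groups behave differently.

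Every topological group has a distinguished flow, its \emph{greatest ambit} $S(G)$, of which every flow with a dense orbit is a factor.
Since there is no reason for automorphisability to pass to factors, the examples above leave the following unanswered.
It is listed among the open questions in Megrelishvili's book \cite[Question~3.105]{MegBook}.

\begin{qst*}[Pestov]
  Is the greatest ambit of every topological group automorphisable?
\end{qst*}

The results just recalled give a positive answer for locally compact groups, and for non-archimedean groups, whose greatest ambits are zero-dimensional.
We show that the answer is negative in general, and determine the groups for which it is positive.
The relevant property is a relative of Grothendieck's notion of a Schwartz space.

By a \emph{length function} on $G$ we always mean a continuous map $\lambda \colon G \to [0,\infty)$ such that $\lambda(1) = 0$, $\lambda(g^{-1}) = \lambda(g)$ and $\lambda(gh) \le \lambda(g) + \lambda(h)$.
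It is \emph{subordinate} to a set $U$ if $\{\lambda < 1\} \subseteq U$.
A set $A \subseteq G$ is \emph{$\lambda$-totally bounded} if there are finite sets $F_n \subseteq G$ with $A \subseteq \{\lambda < 1/n\} F_n$ for all $n \ge 1$.

\begin{dfn*}
  The group $G$ is \emph{strongly Schwartz} if for every neighbourhood $U$ of $1$ there is a length function $\lambda$, subordinate to $U$, such that some neighbourhood of $1$ is $\lambda$-totally bounded.
\end{dfn*}

This turns out to characterise linearisability of $S(G)$.
For automorphisability one need not control a whole neighbourhood of $1$ at once, but only one short loop at a time.
Given a length function $\ell$, call $P \subseteq G$ \emph{$\ell$-short} if $P = \{g_0,\ldots,g_n\}$, where
\[
  g_0 = g_n = 1 \qquad \text{and} \qquad \sum_{i=1}^n \ell(g_{i-1}^{-1} g_i) \le 1.
\]

\begin{dfn*}
  The group $G$ is \emph{Schwartz along loops} if for every neighbourhood $U$ of $1$ there are a length function $\ell$, finite sets $F_n \subseteq G$, and a set $\Lambda$ of bounded length functions subordinate to $U$, such that
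  \begin{itemize}
  \item $\Lambda$ is totally bounded in the uniform norm;
  \item for every $\ell$-short set $P$ there is $\lambda \in \Lambda$ with $P \subseteq \{\lambda < 1/n\} F_n$ for all $n \ge 1$.
  \end{itemize}
\end{dfn*}

We can now state the answer to Pestov's question.

\begin{thm*}
  The greatest ambit of a topological group $G$ is automorphisable if and only if $G$ is Schwartz along loops, and it is linearisable if and only if $G$ is strongly Schwartz.
\end{thm*}

In particular, the greatest ambit of a locally convex space is automorphisable only for Schwartz spaces, and that of a Banach--Lie group only in finite dimension.
The two conditions in the theorem are distinct, even for abelian Polish groups.
In the last section we give two results of a more drastic kind.
For the unitary group of Hilbert space, every equivariant map from the greatest ambit to a $G$-group is constant.
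Moreover, every group with a complete left-invariant metric which is not locally compact has a faithful flow with the same property, so for such groups the classical linearisation theorem admits a converse.

All of this rests on a criterion for automorphisability of a flow in terms of equicontinuous families of functions.
As in Megrelishvili's argument (see \cite{PU} for an exposition), we write an element of a $G$-group as a telescoping product along a chain of points.
We then sort the factors according to the element of $G$ which makes each of them small.
Sorting introduces conjugations, but these can be controlled by countably many pseudometrics on the flow, and hence by a single one.

\section{Separation along loops}

All groups and spaces are Hausdorff unless we say otherwise, and equivariant maps are understood to be continuous.
We use the Birkhoff--Kakutani construction in the following form: in a topological group, every neighbourhood of $1$ has a length function subordinate to it (see \cite[Section~3.3]{AT}).

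In this section $X$ is a $G$-flow, and $C(X)$ is the space of real continuous functions on $X$ with the uniform norm.
For $f \in C(X)$ and $g \in G$ we put $f^g(x) = f(gx)$ and $\lambda_f(g) = \|f^g - f\|$.
Then $\lambda_f$ is a bounded length function, and
\begin{equation}
  \label{eq:Lambda}
  \|f^g - f^h\| = \lambda_f(gh^{-1}), \qquad \|\lambda_f - \lambda_{f'}\| \le 2 \|f - f'\|.
\end{equation}
For $A \subseteq G$ we write $f^A = \{f^g : g \in A\}$.

\begin{dfn}
  Two non-empty closed sets $A,B \subseteq X$ are \emph{separated along loops} if there are a length function $\ell$ and a compact set $K \subseteq C(X)$ with the following property: for every $\ell$-short set $P$ there is $f \in C(X)$, equal to $0$ on $A$ and to $1$ on $B$, such that $f^P \subseteq K$.
\end{dfn}

We begin with the sorting procedure.
What matters is that the bound on the $r$th conjugator does not depend on the number of factors.

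\begin{lem}
  \label{lem:Sorting}
  There are integers $L(r)$, $r \ge 1$, with the following property.
  Let $s_1,\ldots,s_m$ be elements of a group and let $\alpha,\beta$ be permutations of $\{1,\ldots,m\}$.
  Then
  \[
    s_{\alpha(1)} \cdots s_{\alpha(m)} = t_{\beta(1)} \cdots t_{\beta(m)},
  \]
  where $t_r = c_r s_r c_r^{-1}$ and $c_r$ is a product of at most $L(r)$ elements of the form $s_j^{\pm 1}$.
\end{lem}
\begin{proof}
  Define $L(m) = m - 1 + \sum_{r<m} (2L(r)+1)$ and argue by induction on $m$, the case $m = 1$ being trivial.
  Write the left hand side as $a s_m b$.
  By the induction hypothesis, $ab$ is the product of suitable $t_1,\ldots,t_{m-1}$ in the order prescribed by $\beta$.
  Cut this product as $a'b'$ at the place where $t_m$ is to be inserted.
  Then
  \[
    a s_m b = a s_m a^{-1} a' b' = a' (c_m s_m c_m^{-1}) b',
  \]
  where $c_m = (a')^{-1} a$ has at most $L(m)$ factors.
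\end{proof}

\begin{lem}
  \label{lem:Necessary}
  Let $\varphi \colon X \to H$ be an equivariant map to a $G$-group, and let $A,B \subseteq X$ be non-empty closed sets with $\varphi(A) \cap \varphi(B) = \emptyset$.
  Then $A$ and $B$ are separated along loops.
\end{lem}
\begin{proof}
  We work in the topological group $H \rtimes G$, where $\varphi(gx) = g \varphi(x) g^{-1}$.
  The compact set $\varphi(A) \varphi(B)^{-1}$ does not contain $1$, so there is a length function $N$ on $H \rtimes G$ which is at least $2$ on this set.
  Let $\ell$ be the restriction of $N$ to $G$.

  Let $C_r \subseteq H$ be the set of products of at most $2L(r)$ elements of $\varphi(X) \cup \varphi(X)^{-1}$, the empty product included.
  It is compact and $G$-invariant.
  Put
  \[
    \sigma_r(x,y) = \max_{c \in C_r} N\bigl( c \varphi(x) \varphi(y)^{-1} c^{-1} \bigr),
    \qquad
    \sigma = \sup_{r \ge 1} \frac{1}{r} \min(1, 2^r \sigma_r).
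  \]
  Each $\sigma_r$ is a continuous pseudometric on $X$.
  So is $\sigma$, because the terms of the supremum tend uniformly to $0$.
  By construction,
  \begin{equation}
    \label{eq:Sigma}
    \sigma(x,y) < 1/r \quad \Longrightarrow \quad \sigma_r(x,y) < 2^{-r}.
  \end{equation}
  Let $K$ be the set of functions $X \to [0,1]$ which are $1$-Lipschitz for $\sigma$.
  It is compact by the Arzelà--Ascoli theorem.

  Consider an $\ell$-short set $P$, enumerated as $g_0,\ldots,g_n$ in accordance with the definition.
  By a \emph{chain} from $x$ to $y$ we mean a sequence $x = z_0,\ldots,z_m = y$ in $X$ in which each step $(z_{k-1},z_k)$ is given a label $i \in \{0,\ldots,n\}$.
  The cost of such a step is $\sigma(g_i^{-1} z_{k-1}, g_i^{-1} z_k)$.
  Let $\rho(x,y)$ be the infimum of the total costs of chains from $x$ to $y$.
  This is a pseudometric, and $\rho(gx,gy) \le \sigma(x,y)$ for $g \in P$.
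  Therefore $f = \min(1,\rho(\cdot,A))$ satisfies $f^P \subseteq K$, and in particular it is continuous, since $1 \in P$.
  It remains to see that $f = 1$ on $B$.

  If not, there is a chain of total cost less than $1$ from some $a \in A$ to some $b \in B$.
  Rank its steps from the most costly to the least, so that the step of rank $r$ costs less than $1/r$.
  If this step is $(z_{k-1},z_k)$, put $s_r = \varphi(z_{k-1}) \varphi(z_k)^{-1}$ and let $i(r)$ be its label.
  The product of the $s_r$ in the order of the chain is $\varphi(a) \varphi(b)^{-1}$.
  By Lemma~\ref{lem:Sorting}, this is also a product of elements $t_r = c_r s_r c_r^{-1}$, with $c_r \in C_r$, in an order for which the labels are non-decreasing.

  Since $C_r$ is invariant, the element $u_r = g_{i(r)}^{-1} t_r g_{i(r)}$ has the form $c \varphi(x) \varphi(y)^{-1} c^{-1}$ with $c \in C_r$ and $\sigma(x,y) < 1/r$.
  Hence $N(u_r) < 2^{-r}$, by \eqref{eq:Sigma}.
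  Let $h_i$ be the product, in the order just chosen, of those $u_r$ for which $i(r) = i$.
  Then $\sum_i N(h_i) < 1$, and as $g_0 = g_n = 1$,
  \[
    \varphi(a) \varphi(b)^{-1}
    = \prod_{i=0}^n g_i h_i g_i^{-1}
    = h_0 \, (g_0^{-1} g_1) \, h_1 \, (g_1^{-1} g_2) \cdots (g_{n-1}^{-1} g_n) \, h_n.
  \]
  It follows that $N(\varphi(a) \varphi(b)^{-1}) < 2$, contrary to the choice of $N$.
\end{proof}

For the converse we put a topology on the free vector space over $X$, as is done in \cite{PU}.
Ours will not in general be locally convex.
Its definition imitates the travelling salesman formula for the word length in a wreath product \cite{Parry}.
Let $M$ denote the space of finitely supported real measures on $X$, with the action $(g\mu)(f) = \mu(f^g)$, so that $g \delta_x = \delta_{gx}$.

\begin{lem}
  \label{lem:Sufficient}
  If $\{x\}$ and $\{y\}$ are separated along loops, then $x$ and $y$ are separated by an equivariant map from $X$ to a topological vector space with a jointly continuous linear action of $G$.
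\end{lem}
\begin{proof}
  Let $\ell$ and $K$ be as in the definition.
  For $\mu \in M$ put $p(\mu) = \sup_{f \in K} |\mu(f)|$ and
  \[
    q(\mu) = \inf \Bigl\{ \sum_{i=0}^n p(\mu_i) + \sum_{i=1}^n \ell(g_{i-1}^{-1} g_i) \ : \ \mu = \sum_{i=0}^n g_i \mu_i, \ g_0 = g_n = 1 \Bigr\}.
  \]
  Concatenating loops, we see that $q$ is subadditive.
  Also $q \le p$, and $q(t\mu) \le q(\mu)$ for $|t| \le 1$.
  The functions $q_h(\mu) = q(h\mu)$, $h \in G$, therefore define a vector topology on $M$, possibly not Hausdorff.
  Since $K$ is equicontinuous and $q \le p$, the map $z \mapsto \delta_z$ is continuous.
  Consequently so is $g \mapsto g\mu$, for each $\mu \in M$.

  Replacing the loop $g_0,\ldots,g_n$ by $1,gg_0,\ldots,gg_n,1$ shows that $q(g\mu) \le q(\mu) + 2\ell(g)$.
  Thus, for $g,k,h \in G$ and $\mu,\nu \in M$,
  \[
    q_h(g\mu - k\nu) \le q_{hk}(\mu - \nu) + 2\ell(h g k^{-1} h^{-1}) + q_h(g\nu - k\nu).
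  \]
  The right hand side tends to $0$ as $(g,\mu) \to (k,\nu)$.
  The action is therefore jointly continuous on $M$, and on its quotient by the closure of $\{0\}$.

  Finally, $q(\delta_y - \delta_x) \ge 1$.
  Indeed, let $\delta_y - \delta_x = \sum g_i \mu_i$ be a decomposition as in the definition of $q$.
  We may assume that $\sum \ell(g_{i-1}^{-1} g_i) \le 1$.
  Then there is $f$ with $f(x) = 0$, $f(y) = 1$ and all $f^{g_i}$ in $K$, whence $1 = \sum \mu_i(f^{g_i}) \le \sum p(\mu_i)$.
\end{proof}

A product of $G$-groups is a $G$-group, and a continuous injection of $X$ is an embedding.
The two lemmas therefore give the following.

\begin{prp}
  \label{prp:Criterion}
  For a $G$-flow $X$, these conditions are equivalent:
  \begin{enumerate}
  \item $X$ is automorphisable;
  \item any two disjoint non-empty closed subsets of $X$ are separated along loops;
  \item any two distinct points of $X$ are separated along loops;
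  \item $X$ embeds equivariantly in a topological vector space with a jointly continuous linear action of $G$.
  \end{enumerate}
\end{prp}

The locally convex counterpart is much more elementary, and we claim no novelty for it.
Let $\cA(X)$ be the set of all $f \in C(X)$ such that $f^V$ is relatively compact for some neighbourhood $V$ of $1$.
It is a unital subalgebra of $C(X)$, so it is dense if and only if it separates points.

\begin{lem}
  \label{lem:Linear}
  The flow $X$ is linearisable if and only if $\cA(X)$ is dense in $C(X)$.
\end{lem}
\begin{proof}
  Let $\varphi \colon X \to E$ be a linearisation and $\psi$ a continuous real linear functional on $E$.
  By continuity of the action at $(1,0)$, there are a neighbourhood $V$ of $1$ and a continuous seminorm $p$ with $|\psi(v\xi)| \le p(\xi)$ for $v \in V$ and $\xi \in E$.
  Then $(\psi \circ \varphi)^V$ is bounded and equicontinuous, so $\psi \circ \varphi \in \cA(X)$.
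  Such functions separate points by the Hahn--Banach theorem.

  Conversely, let $f \in \cA(X)$.
  Call a non-empty set $A \subseteq G$ admissible if $f^{AV}$ is relatively compact for some neighbourhood $V$ of $1$.
  Equip $M$ with the seminorms $p_A(\mu) = \sup_{g \in A} |\mu(f^g)|$, for admissible $A$.
  The map $z \mapsto \delta_z$ is continuous, hence so are the orbit maps in $M$.
  Given $A$ and $V$ as above, choose a neighbourhood $W$ of $1$ with $W^2 \subseteq V$.
  For every $k \in G$ the set $AWk$ is admissible, and $p_A(g\mu) \le p_{AWk}(\mu)$ for $g \in Wk$.
  It follows that the action on $M$, and on its Hausdorff quotient, is jointly continuous.
  As $\{1\}$ is admissible, the map from $X$ to this quotient separates any two points which $f$ separates.
  Now take the product over all $f \in \cA(X)$.
\end{proof}

\section{Schwartz properties and the greatest ambit}

Recall that $S(G)$ is the compactification of $G$ whose continuous functions are the extensions of those bounded $f \colon G \to \bR$ for which $\|f^g - f\| \to 0$ as $g \to 1$.
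The action of $G$ extends left translation.
We do not distinguish between such a function and its extension.
For example, $\min(1,\lambda) \in C(S(G))$ for every length function $\lambda$.
In particular, if $U$ is a neighbourhood of $1$ in $G$, then the closure of $G \setminus U$ in $S(G)$ does not contain $1$.

\begin{lem}
  \label{lem:AmbitNecessary}
  If $S(G)$ is automorphisable, then $G$ is Schwartz along loops.
  If $S(G)$ is linearisable, then $G$ is strongly Schwartz.
\end{lem}
\begin{proof}
  Let $U$ be a neighbourhood of $1$.
  If $U = G$ the zero length function will do, so assume that $U \ne G$.
  Since $\lambda_f(g) \ge |f(g) - f(1)|$, the length function $\lambda_f$ is subordinate to $U$ whenever $|f - f(1)| \ge 1$ on $G \setminus U$.

  If $S(G)$ is linearisable, Lemma~\ref{lem:Linear} provides such an $f$ in $\cA(S(G))$.
  By \eqref{eq:Lambda}, any neighbourhood $V$ for which $f^V$ is relatively compact is $\lambda_f$-totally bounded.

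  If $S(G)$ is automorphisable, then $\{1\}$ and the closure of $G \setminus U$ are separated along loops, say by $\ell$ and $K$.
  Let $K_0$ consist of the $f \in K$ with $f(1) = 0$ and $f = 1$ on $G \setminus U$, and put $\Lambda = \{\lambda_f : f \in K_0\}$.
  Its members are subordinate to $U$, and it is totally bounded by \eqref{eq:Lambda}.

  Let $D$ be the set of pairs $(f,g) \in K_0 \times G$ such that $f^g \in K$, and fix $n \ge 1$.
  As $K \times K$ is totally bounded, there are finitely many $(f_j,h_j) \in D$ such that each $(f,g) \in D$ satisfies, for some $j$,
  \[
    \|f - f_j\| < \frac{1}{2n} \qquad \text{and} \qquad \|f^g - f_j^{h_j}\| < \frac{1}{2n}.
  \]
  Then $\lambda_f(g h_j^{-1}) = \|f^g - f^{h_j}\| < 1/n$.
  Let $F_n$ be the set of the $h_j$.
  For every $\ell$-short $P$ there is $f \in K_0$ with $\{f\} \times P \subseteq D$, and so $P \subseteq \{\lambda_f < 1/n\} F_n$ for all $n$.
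\end{proof}

In the opposite direction, we need to turn length functions into functions which separate two given points of $S(G)$.

\begin{lem}
  \label{lem:Distance}
  Let $x \ne y$ in $S(G)$.
  There is a neighbourhood $U$ of $1$ such that to each length function $\lambda$ subordinate to $U$ one can associate $f_\lambda \in C(S(G))$, with $f_\lambda(x) = 0$, $f_\lambda(y) = 1$, and
  \[
    \|f_\lambda^g - f_\lambda^h\| \le \lambda(gh^{-1}), \qquad \|f_\lambda - f_{\lambda'}\| \le \sup |\lambda - \lambda'|.
  \]
\end{lem}
\begin{proof}
  Take $f \in C(S(G))$ with $f(x) = 0$ and $f(y) = 1$.
  Put $A = G \cap \{f < 1/3\}$, $B = G \cap \{f > 2/3\}$ and $U = \{\lambda_f < 1/3\}$.
  Then $x \in \overline{A}$, $y \in \overline{B}$ and $UA \cap B = \emptyset$.
  For $z \in G$ define
  \[
    f_\lambda(z) = \min\Bigl(1, \inf_{a \in A} \lambda(z a^{-1})\Bigr).
  \]
  Both inequalities follow from this formula, and the first shows that $f_\lambda$ extends to $S(G)$.
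  Finally $f_\lambda = 0$ on $A$, and $f_\lambda = 1$ on $B$ because $BA^{-1} \cap U = \emptyset$.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $G$ be a topological group.
  Then $S(G)$ is automorphisable if and only if $G$ is Schwartz along loops, and $S(G)$ is linearisable if and only if $G$ is strongly Schwartz.
\end{thm}
\begin{proof}
  Both conditions are necessary by Lemma~\ref{lem:AmbitNecessary}.
  For sufficiency, fix $x \ne y$ in $S(G)$, and let $U$ and $f_\lambda$ be given by Lemma~\ref{lem:Distance}.

  Suppose that $G$ is Schwartz along loops, and take $\ell$, $(F_n)$ and $\Lambda$ corresponding to $U$.
  Let $K$ be the closure of
  \[
    \Bigl\{ f_\lambda^g \ : \ \lambda \in \Lambda, \ g \in \bigcap_n \{\lambda < 1/n\} F_n \Bigr\}.
  \]
  For each $n$, this set lies within distance $1/n$ of $\{f_\lambda^h : \lambda \in \Lambda, \ h \in F_n\}$, which is totally bounded because $\Lambda$ is.
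  Thus $K$ is compact.
  For every $\ell$-short $P$ there is $\lambda \in \Lambda$ with $f_\lambda^P \subseteq K$.
  Hence $x$ and $y$ are separated along loops, and Proposition~\ref{prp:Criterion} applies.

  Suppose that $G$ is strongly Schwartz.
  Take $\lambda$ subordinate to $U$ and a $\lambda$-totally bounded neighbourhood $V$ of $1$.
  Then $f_\lambda^V$ is totally bounded, so $f_\lambda$ is a member of $\cA(S(G))$ which separates $x$ from $y$, and Lemma~\ref{lem:Linear} applies.
\end{proof}

\section{Examples and counterexamples}

Locally compact groups are strongly Schwartz, since compact sets are totally bounded for every length function.
So are non-archimedean groups: take for $\lambda$ the indicator function of the complement of an open subgroup.
Another example is the group $\Diff^\infty(Y)$ of a closed manifold $Y$.
Here one takes the restriction of a length function on $\Diff^k(Y)$, for $k \ge 1$ large enough, and observes that a small $C^{k+1}$-neighbourhood of the identity is relatively compact in $\Diff^k(Y)$.

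To produce counterexamples it is enough to use loops with two points.

\begin{prp}
  \label{prp:Cover}
  Assume that $S(G)$ is automorphisable.
  Then for every neighbourhood $U$ of $1$ there is a neighbourhood $V$ of $1$ which, for each $n \ge 1$, is a finite union of sets $A$ satisfying $(AA^{-1})^n \subseteq U$.
\end{prp}
\begin{proof}
  By Theorem~\ref{thm:Main} we have $\ell$, $(F_m)$ and $\Lambda$ corresponding to $U$.
  Put $V = \{\ell \le 1/2\}$ and $m = 4n$.
  For $v \in V$ the set $\{1,v\}$ is $\ell$-short, so there are $\lambda_v \in \Lambda$ and $h_v \in F_m$ with $\lambda_v(v h_v^{-1}) < 1/m$.
  Partition $V$ into finitely many non-empty sets $A$ such that $h_v = h_w$ and $\|\lambda_v - \lambda_w\| < 1/m$ for $v,w \in A$.
  Given such a set and $u \in A$, we have $\lambda_u(v h_u^{-1}) < 2/m$ for all $v \in A$.
  Therefore $\lambda_u < 1/n$ on $AA^{-1}$, and $\lambda_u < 1$ on $(AA^{-1})^n$.
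\end{proof}

For abelian $G$, this conclusion implies that $G$ is a Schwartz group in the sense of Außenhofer, Chasco, Domínguez and Tarieladze \cite{ACDT}.
Recall that a locally convex space is a \emph{Schwartz space} if for every continuous seminorm $p$ some neighbourhood of $0$ is $p$-totally bounded.

\begin{cor}
  \label{cor:Classes}
  In each of the following cases, $S(G)$ is automorphisable if and only if it is linearisable, if and only if the stated condition holds.
  \begin{enumerate}
  \item $G$ is the additive group of a locally convex space: it is a Schwartz space.
  \item $G$ is a Banach--Lie group: it is finite-dimensional.
  \end{enumerate}
\end{cor}
\begin{proof}
  Schwartz spaces and finite-dimensional Lie groups are strongly Schwartz, so their greatest ambits are linearisable.
  Assume now that $S(G)$ is automorphisable.

  In the first case, apply Proposition~\ref{prp:Cover} to $U = \{p < 1\}$, where $p$ is a continuous seminorm.
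  For $a,a' \in A$ we get $p(n(a-a')) < 1$.
  So the sets $A$ have $p$-diameter at most $1/n$, and $V$ is $p$-totally bounded.

  In the second case, let $B_r$ be the open ball of radius $r$ in the Lie algebra.
  Choose $r$ such that $\exp$ is a chart on $B_{2r}$, and apply Proposition~\ref{prp:Cover} to $U = \exp B_r$.
  If $g \in AA^{-1}$, then $g,g^2,\ldots,g^n \in U$.
  Writing $g = \exp \xi$ with $\xi \in B_r$, and using the injectivity of $\exp$ on $B_{2r}$, we see by induction that $k\xi \in B_r$ for $k \le n$.
  Thus $AA^{-1} \subseteq \exp B_{r/n}$.
  These sets form a neighbourhood basis at $1$, so $V$ is precompact.
  Since Banach--Lie groups are complete, $G$ is locally compact, hence finite-dimensional.
\end{proof}

Thus the additive group of a separable infinite-dimensional Hilbert space already answers Pestov's question.
The conclusion of Proposition~\ref{prp:Cover} is inherited by subgroups, so $S(G)$ is not automorphisable whenever $G$ contains an infinite-dimensional Banach space as a topological subgroup.
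This applies to the group $L^0(\mu,\bT)$ of an atomless standard probability space, into which a Gaussian Hilbert space embeds by $\xi \mapsto e^{i\xi}$.
It also applies to $\Aut(\mu)$, which contains a copy of $L^0(\mu,\bT)$ acting by skew products, and to every universal Polish group.

Corollary~\ref{cor:Classes} might suggest that the two conditions of Theorem~\ref{thm:Main} coincide.
They do not, as we now show using submeasures of the kind introduced by Louveau and Veličković \cite{LV}.

\begin{exm}
  There is an abelian Polish group whose greatest ambit is automorphisable but not linearisable.
\end{exm}
\begin{proof}
  For $j \ge 1$ let $\Gamma_j = \bZ^{I_j}$, where $I_j$ has $2^j - 1$ elements, and for $a \in \Gamma_j$ put
  \[
    |a|_j = \frac{1}{j} \log_2 (1 + \# \supp a).
  \]
  Let $G$ be the group of all $g \in \prod_j \Gamma_j$ such that $|g_j|_j \to 0$.
  The length $|g| = \max_j |g_j|_j$ makes it a Polish group.

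  Suppose that $\lambda$ is subordinate to $\{g : |g| < 1\}$ and that a neighbourhood $V$ of $0$ is $\lambda$-totally bounded.
  For large $j$, the set $V$ contains each of the coordinate copies of $\bZ$ in $\Gamma_j$.
  Being an infinite $\lambda$-totally bounded subgroup, each of them has a non-zero element on which $\lambda < 2^{-j}$.
  The sum $g$ of these elements satisfies $\lambda(g) < 1$ and $|g| = 1$, a contradiction.
  So $G$ is not strongly Schwartz.

  To see that $G$ is Schwartz along loops, it suffices to consider $U = \{g : |g| \le 2\varepsilon\}$.
  Put $\ell(g) = |g|/\varepsilon$ and $k_j = 2^{\varepsilon j} - 1$.
  For each sequence $S$ of sets $S_j \subseteq I_j$ with $\# S_j \le k_j$, define
  \[
    \lambda_S(g) = \sup_j \min\Bigl( 1, \frac{\#(\supp g_j \setminus S_j)}{2^{\varepsilon j} k_j} \Bigr),
  \]
  and let $\Lambda$ be the set of all the $\lambda_S$.
  If $|g| < \min(\varepsilon,1/J)$, then $g_j = 0$ for $j \le J$ and $\# \supp g_j \le k_j$ for all $j$, so $\lambda_S(g) \le 2^{-\varepsilon J}$.
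  Hence $\lambda_S$ is continuous, and is a length function.
  It is subordinate to $U$, because $\lambda_S(g) < 1$ implies
  \[
    \# \supp g_j < (2^{\varepsilon j} + 1) k_j = 2^{2\varepsilon j} - 1 \qquad \text{for all } j.
  \]
  If $S_j = S'_j$ for $j \le J$, then $\|\lambda_S - \lambda_{S'}\| \le 2^{-\varepsilon J}$, so $\Lambda$ is totally bounded.

  Finally, let $P$ be $\ell$-short.
  Let $S_j$ be the union of the supports of the $j$th components of the increments of the corresponding loop.
  As $t \mapsto \log_2(1+t)$ is subadditive, $\log_2(1 + \# S_j) \le \varepsilon j$.
  Thus $\lambda_S \in \Lambda$, and $\lambda_S$ vanishes on $P$, so we may take $F_n = \{0\}$ for all $n$.
\end{proof}

\section{Flows with only constant equivariant maps}

We now look for flows from which every equivariant map to a $G$-group is constant.
In the language of \cite{Meg96}, these are the flows whose free topological $G$-group is trivial.
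The tool is a sequential form of Lemma~\ref{lem:Necessary}.

\begin{lem}
  \label{lem:Sequence}
  Let $x,y$ be points of a $G$-flow $X$ which are separated by an equivariant map to a $G$-group.
  Then there is a neighbourhood $V$ of $1$ with the following property.
  Every sequence in $V$ has a subsequence $(v_n)$ for which there exists $f \in C(X)$ such that $f(x) \ne f(y)$ and $(f^{v_n})$ converges uniformly.
\end{lem}
\begin{proof}
  Let $\ell$ and $K$ separate $x$ and $y$ along loops, and put $V = \{\ell \le 1/2\}$.
  Given $v_n \in V$, choose $f_n$ with $f_n(x) = 0$, $f_n(y) = 1$ and $f_n, f_n^{v_n} \in K$.
  Along a subsequence, $f_n \to f$ and $f_n^{v_n} \to f'$.
  Since $\|f^{v_n} - f_n^{v_n}\| = \|f - f_n\|$, we also have $f^{v_n} \to f'$.
\end{proof}

\begin{thm}
  Let $G$ be the unitary group of a separable infinite-dimensional Hilbert space $\cH$, with the strong operator topology.
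  Then every equivariant map from $S(G)$ to a $G$-group is constant.
  Equivalently, every point of a $G$-group whose orbit is relatively compact is fixed.
\end{thm}
\begin{proof}
  The two statements are equivalent by the universal property of $S(G)$.
  For a unit vector $\xi$, let $s_\xi$ be the reflection $z \mapsto z - 2\langle z,\xi \rangle \xi$.
  The closed subgroup generated by these reflections meets each $U(n)$, $n \ge 2$, in a non-central closed normal subgroup.
  It therefore contains every $SU(n)$, and is all of $G$.
  So, given an equivariant map $\varphi$ from $S(G)$ to a $G$-group, it is enough to show that $\varphi(s_\xi) = \varphi(1)$ for every $\xi$.

  Suppose that this fails for some $\xi$, and let $V$ be given by Lemma~\ref{lem:Sequence} for the points $1$ and $s_\xi$.
  Take an orthonormal sequence $(e_n)$ orthogonal to $\xi$, and put
  \[
    \eta_n = (\sin\theta) \xi + (\cos\theta) e_n, \qquad v_n = s_{\eta_n}.
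  \]
  For $z \in \cH$ we have $\|v_n z - z\| \to 2 |\langle z,\xi \rangle \sin\theta|$.
  We can thus fix $\theta \in (0,\pi/2)$ such that $v_n \in V$ for large $n$, and such that the angle $\arccos(\sin^2\theta)$ between any two of the $\eta_n$ is an irrational multiple of $\pi$.
  After passing to a subsequence of $(e_n)$, we obtain $f$ as in Lemma~\ref{lem:Sequence}.
  By \eqref{eq:Lambda}, the length function $\lambda = \lambda_f$ satisfies
  \[
    \lambda(s_\xi) > 0 \qquad \text{and} \qquad \lambda(v_i v_j) \to 0 \quad (i,j \to \infty).
  \]
  Note that $\lambda$ is \emph{a fortiori} continuous for the operator norm.

  Fix $N \ge 2$, and let $E_k$ be the real span of $\eta_{k+1},\ldots,\eta_{k+N}$.
  These vectors are linearly independent, and their Gram matrix is real and does not depend on $k$.
  View $SO(E_k)$ as a subgroup of $G$, acting complex-linearly on the complex span of $E_k$ and trivially on its orthogonal complement.
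  For $k < i < j \le k+N$, the product $v_i v_j$ is an irrational rotation of the plane spanned by $\eta_i$ and $\eta_j$.
  Since the $\eta_i \wedge \eta_j$ span the Lie algebra of $SO(E_k)$, these products generate a dense subgroup of $SO(E_k)$.

  Let $\zeta_k$ and $\zeta'_k$ be the unit vectors in the directions of $\eta_{k+1} + \cdots + \eta_{k+N}$ and $\eta_{k+1} - \eta_{k+2}$.
  To any prescribed accuracy in operator norm, $s_{\zeta_k} s_{\zeta'_k} \in SO(E_k)$ is approximated by a word in the above products and their inverses, whose length does not depend on $k$.
  Hence $\lambda(s_{\zeta_k} s_{\zeta'_k}) \to 0$ as $k \to \infty$.
  The vectors $\zeta'_k = (e_{k+1} - e_{k+2})/\sqrt{2}$ tend weakly to $0$, so $s_{\zeta'_k} \to 1$ in $G$, and therefore $\lambda(s_{\zeta_k}) \to 0$.
  Finally, $\|s_{\zeta_k} - s_\xi\| \le 4\|\zeta_k - \xi\|$, and the right hand side is independent of $k$ and tends to $0$ as $N \to \infty$.
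  We conclude that $\lambda(s_\xi) = 0$, a contradiction.
\end{proof}

If we are free to choose the flow, the same behaviour occurs even for groups such as $\bR^\bN$ or $\bZ^\bN$, whose greatest ambits are linearisable.

\begin{thm}
  \label{thm:AllFlows}
  Let $G$ admit a compatible complete left-invariant metric.
  Then every $G$-flow is automorphisable if and only if $G$ is locally compact.
  If $G$ is not locally compact, it has a faithful flow from which every equivariant map to a $G$-group is constant.
\end{thm}
\begin{proof}
  If $G$ is locally compact, then $\cA(X) = C(X)$ for every flow $X$, and Lemma~\ref{lem:Linear} applies.
  Assume that it is not.
  Let $d$ be the square root of a compatible complete left-invariant metric bounded by $1$.
  It is again such a metric, and since $\sqrt{s^2+t^2} \le t + s/2$ for $0 \le s \le t$, it satisfies
  \begin{equation}
    \label{eq:Snowflake}
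    d(h,h') + \tfrac12 \min\bigl( d(h,a), d(h',a) \bigr) \le d(h,a) + d(h',a).
  \end{equation}
  Let $X$ be the space of $1$-Lipschitz functions $(G,d) \to [0,1]$, with the topology of pointwise convergence and the action $(gw)(h) = w(g^{-1}h)$.
  This is a faithful $G$-flow.

  Suppose that some equivariant map from $X$ to a $G$-group is not constant.
  Every neighbourhood of $1$ contains a sequence with no convergent subsequence.
  Lemma~\ref{lem:Sequence} therefore gives such a sequence $(v_n)$, together with a non-constant $f \in C(X)$ such that $f^{v_n}$ converges uniformly to some $f'$.
  Fix a non-principal ultrafilter $\omega$ on $\bN$ and put
  \[
    \delta(h) = \inf_{t \in G} \lim_{n \to \omega} d(h, v_n t).
  \]
  This function is $1$-Lipschitz, and it is everywhere positive.
  Indeed, if $\delta(h) = 0$, then $(v_n^{-1} h)$ is Cauchy along $\omega$, so converges along $\omega$, and $(v_n)$ has a convergent subsequence.

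  We claim that $f(w) = f(w')$ whenever $w,w' \in X$ satisfy $|w - w'| \le \delta/4$ pointwise.
  Given $\varepsilon > 0$, choose a finite non-empty $T \subseteq G$ such that each of $f$ and $f'$ varies by less than $\varepsilon$ between any two elements of $X$ which agree on $T$.
  Then choose $n$ such that $\|f^{v_n} - f'\| < \varepsilon$ and $d(h,a) > \delta(h)/2$ for all $h \in T$ and $a \in v_n T$.
  In particular $T$ and $v_n T$ are disjoint.
  For $h,h' \in T$ and $a \in v_n T$, inequality \eqref{eq:Snowflake} gives
  \[
    |w(h) - w'(h')| \le d(h,h') + \tfrac14 \min\bigl( \delta(h), \delta(h') \bigr) \le d(h,a) + d(h',a).
  \]
  The same bound holds for $|w(h) - w(h')|$ and for $|w'(h) - w'(h')|$.
  Consequently the $1$-Lipschitz function
  \[
    c(a) = \min\Bigl( 1, \ \min_{h \in T} \bigl( \min(w(h),w'(h)) + d(h,a) \bigr) \Bigr), \qquad a \in v_n T,
  \]
  is such that $c(a)$ lies within $d(h,a)$ of both $w(h)$ and $w'(h)$, for all $h \in T$.
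  By McShane's extension theorem there are $u,u' \in X$ which agree on $T$ with $w,w'$ respectively, and which both agree with $c$ on $v_n T$.
  Then $v_n^{-1} u$ and $v_n^{-1} u'$ agree on $T$, so $|f(u) - f(u')| < 3\varepsilon$ and $|f(w) - f(w')| < 5\varepsilon$.
  The claim follows.

  Since $f$ is not constant, it has a non-empty level set which does not contain the zero function.
  By compactness and Zorn's lemma, this level set has an element $w$ which is minimal for the pointwise order.
  Ekeland's variational principle \cite{Eke} says that for a bounded continuous function $w$ on a complete metric space, and any point $h_1$, there is a point $h_0$ with
  \[
    w(h_0) \ge w(h_1) \qquad \text{and} \qquad w \le w(h_0) + \tfrac12 d(\cdot,h_0).
  \]
  As $w \ne 0$, we obtain such a point with $w(h_0) > 0$.
  Put $\eta = \min(w(h_0), \delta(h_0)/6)$ and
  \[
    w' = \min\bigl( w, \ w(h_0) - \eta + d(\cdot,h_0) \bigr) \in X.
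  \]
  We have $0 \le w - w' \le \eta$, and $w = w'$ outside the ball of radius $2\eta$ about $h_0$.
  On that ball $\delta \ge 4\eta$.
  By the claim $f(w') = f(w)$, and since $w'(h_0) < w(h_0)$, this contradicts the minimality of $w$.
\end{proof}

The completeness assumption cannot be removed, even for Polish groups.

\begin{exm}
  There is a Polish group which is not locally compact and all of whose flows are linearisable.
\end{exm}
\begin{proof}
  Knight \cite{Kni} constructed a countable linearly ordered structure $\mathcal{M}$, with countably many unary functions, such that every predecessor of an element $a$ is the value at $a$ of one of these functions, and such that the Scott sentence of $\mathcal{M}$ has an uncountable model.
  By a theorem of Gao \cite{Gao}, the last property means that $G = \Aut(\mathcal{M})$ has no compatible complete left-invariant metric.
  In particular $G$ is not locally compact, and some left Cauchy sequence $(g_n)$ in $G$ converges pointwise to a non-surjective embedding of $\mathcal{M}$ in itself.
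  The range of this embedding is a substructure, hence an initial segment.
  It is therefore fixed pointwise by the stabiliser $V$ of any element outside it.
  Thus $g_n^{-1} v g_n \to 1$ for each $v$ in the open subgroup $V$.

  Let $X$ be a $G$-flow and $f \in C(X)$.
  By \eqref{eq:Lambda}, the functions $f^{g_n^{-1}}$ converge uniformly to some $f'$, and for $v \in V$ we have $\lambda_{f'}(v) = \lim_n \lambda_f(g_n^{-1} v g_n) = 0$.
  Each $(f')^{g_n}$ is then fixed by an open subgroup, so belongs to $\cA(X)$.
  These functions converge to $f$, and Lemma~\ref{lem:Linear} shows that $X$ is linearisable.
\end{proof}

\end{document}
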